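\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\step}[1]{\par\smallskip\underline{\textit{#1}}:}

\begin{document}
\title{The Throughput-Key Region for State Masking Over a Two-State Compound Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A message is sent over one of two discrete memoryless channels with the help of a secret key, and the two possible output distributions must be within total variation distance $\delta$. Salehkalaibar, Yassaee, Tan and Ahmadipour gave an inner bound on the throughput-key region of this problem. Their converse meets it for certain binary-input channels, with an unlimited key and vanishing error. We prove that the inner bound is the whole region, for all finite alphabets, all key lengths, all $\delta\in(0,1)$ and every maximal error probability in $(0,1)$. We then remove the assumptions on the channels. Whenever masking is possible, the optimal message length has order $n$, $\sqrt n\log n$ or $\sqrt n$, or is $O(\log n)$. We find the leading constant and the key requirement in the first three cases, and the exact polynomial order of the message set in the last case for all $\delta$ outside a discrete set.
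\end{abstract}

\section{Introduction}

This paper determines how much information can be sent over a two-state compound channel without revealing its state. The model is that of Salehkalaibar, Yassaee, Tan and Ahmadipour~\cite{SYTA}. A state $s\in\{1,2\}$ selects a discrete memoryless channel (DMC) $W_s$ for a whole block of length $n$. The two legitimate terminals know $s$ and share a key. An adversary sees the output, whose law is $Q_s^n$, and the code must satisfy $d_{\TV}(Q_1^n,Q_2^n)\le\delta$.

It is assumed in~\cite{SYTA} that an off-symbol produces the same output law $Q_0$ in both states, and that all other output laws are absolutely continuous with respect to $Q_0$. The main theorem there is an inner bound on the set of achievable message and key lengths, both normalized by $\sqrt n$. The accompanying converse applies to binary inputs and vanishing error, and says nothing about the key. It is shown to be tight when $D(W_1(\cdot|1)\|Q_0)=D(W_2(\cdot|1)\|Q_0)$. Without this equality, the two bounds can differ by an arbitrarily large factor (Section~\ref{sec:examples}).

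The difficulty in a converse for the key is that neither $Q_1^n$ nor $Q_2^n$ has to be close to a product distribution. The two codebooks could, for instance, share a superposition layer. We therefore compare the codes directly. We find one output word that both codes explain, and at which both information densities lie between the message length and the sum of the message and key lengths. Subtracting the two densities cancels the unknown output probability. This requires concentration of the information density of an arbitrary code at a scale well below $\sqrt n$, which we obtain from a variance bound governed by the codeword weight.

\subsection{Related Works}

Masking of an i.i.d.\ state was introduced by Merhav and Shamai~\cite{MS}. Wang and Wornell~\cite{WW} require the output to be nearly independent of the state and give single-letter capacities, including for a state that is constant over the block. The max-min formula~\eqref{eq:C} below is of the kind found there. Our additions in that linear regime are the key tradeoff and a converse for fixed error probability and fixed $\delta$.

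In covert communication, the output is compared with a fixed product distribution. The square-root law for that problem is due to Bash, Goeckel and Towsley~\cite{BGT}, and its constant for DMCs was found in~\cite{WWZ,Bloch}. Bloch~\cite{Bloch} also identified a $\sqrt n\log n$ regime and the key length needed at the optimal throughput. The full tradeoff with the key appears in~\cite{BSW}. Under total variation, Tahmasbi and Bloch~\cite{TB} obtained the first-order term for binary inputs, and Zhang, Zhou and Li~\cite{ZZL} recently completed the second-order term. The use of a linear test with a Gaussian approximation in our converse comes from~\cite{TB,SYTA}. Our achievability proof is the random coding and soft covering argument of~\cite{Bloch,SYTA}.

The idea of handling a non-vanishing maximal error through the conditional variance of a code's own information density is taken from Polyanskiy and Verd\'u~\cite{PV}. They bound this variance by $O(n)$ for DMCs without zero entries. Their estimates, and those of Liu, van Handel and Verd\'u~\cite{LHV}, lose a term of order at least $\sqrt n$, which here is the order of the entire message.

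\subsection{Main Contributions}
\begin{itemize}
\item The inner bound of~\cite[Thm.~1]{SYTA} is the exact throughput-key region, with a strong converse in the error probability (Theorem~\ref{thm:main}).
\item Absolute continuity is removed. Either the letters that violate it are useless (Theorem~\ref{thm:main}), or they allow order $\sqrt n\log n$ nats with a key of order $\sqrt n$. We find the region at that scale too (Theorem~\ref{thm:log}).
\item The off-symbol assumption is removed. We find the region at linear scale (Theorem~\ref{thm:lin}) and classify all pairs of DMCs (Theorem~\ref{thm:all}).
\end{itemize}

\subsection{Notation}
All alphabets are finite and logarithms are natural. The standard normal distribution function is $\Phi$, variance is $\VV$, and $|u|$ is the $\ell_1$ norm of a vector $u$. We write $PW$ for the output law of $W$ with input law $P$, and $I(P,W)$ for the mutual information. The $n$-fold product of $Q$ is $Q^{\times n}$. For a pair of words $(x^n,y^n)$, the numbers of occurrences of $x$, $y$ and $(x,y)$ are $N(x)$, $N(y)$ and $N(x,y)$. The weight $\w(x^n)$ is the number of letters of $x^n$ different from $0$.

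\subsection{Organization}
Section~\ref{sec:model} sets up the problem. Section~\ref{sec:results} contains the theorems, their proofs and some examples, and Section~\ref{sec:concl} lists what remains open. Supporting results are proved in the appendices.

\section{System Model and Definitions}\label{sec:model}

For $s\in\{1,2\}$, let $W_s$ be a DMC from $\cX_s$ to $\cY$. Merging letters with the same output law changes nothing, so we assume that the rows of each $W_s$ are distinct.

\begin{definition}
An $(n,M,K,\epsilon,\delta)$-code has $M$ messages and $K$ keys. For each state, it has a deterministic encoder that maps a message and a key to a word in $\cX_s^n$, and a decoder that sees $Y^n$ and the key. The error probability is at most $\epsilon$ for every state, key and message. With the message and key independent and uniform, the output laws in the two states satisfy $d_{\TV}(Q_1^n,Q_2^n)\le\delta$.
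\end{definition}

\begin{definition}
The region $\cL^*_{\TV}(\epsilon,\delta)$ consists of the pairs $(L,S)\in\mathbb R_+^2$ for which there are $(n,M_n,K_n,\epsilon,\delta)$-codes, for all large $n$, with
\begin{equation}
\liminf_{n\to\infty}\frac{\log M_n}{\sqrt n}\ge L,\qquad \limsup_{n\to\infty}\frac{\log K_n}{\sqrt n}\le S .
\end{equation}
Replacing the first denominator by $\sqrt n\log n$ defines $\cL^*_{\log}(\epsilon,\delta)$. Replacing both by $n$ defines $\cL^*_{\mathrm{lin}}(\epsilon,\delta)$. The largest possible $M$ when $K$ is unrestricted is $M^*(n,\epsilon,\delta)$.
\end{definition}

The three regions are closed, by a diagonal argument. Throughout, $\epsilon,\delta\in(0,1)$ are fixed, $\PP_s$ is probability in state $s$, and
\begin{equation}
d\triangleq2\Phi^{-1}\Big(\frac{1+\delta}{2}\Big),\qquad\text{so that}\qquad 2\Phi(-d/2)=1-\delta .
\end{equation}
Let $\cP\triangleq\{(P_1,P_2):P_1W_1=P_2W_2\}$. If $\cP$ is empty, there are no codes for large $n$~\cite[Prop.~1]{SYTA}. We assume that it is nonempty and put
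\begin{equation}\label{eq:C}
C\triangleq\max_{(P_1,P_2)\in\cP}\ \min_s I(P_s,W_s).
\end{equation}

An \emph{off-symbol} is a letter $0$ with $W_1(\cdot|0)=W_2(\cdot|0)\triangleq Q_0$. For the rest of this section, suppose that one has been fixed. Let $\cY_0$ be the support of $Q_0$ and $\cY_\perp=\cY\setminus\cY_0$. Let $\widetilde Q$ equal $Q_0$ on $\cY_0$ and $1$ on $\cY_\perp$. A letter $x\ne0$ of $\cX_s$ is \emph{regular} if $W_s(\cY_\perp|x)=0$, and \emph{singular} otherwise.

We describe sparse inputs by pairs $a=(a_1,a_2)$ with $a_s\in\mathbb R_+^{\cX_s\setminus\{0\}}$, where letter $x$ is used about $a_s(x)\sqrt n$ times in state $s$. Define the following linear functions of $a_s$:
\begin{align}
v_s(a)&\triangleq\sum_{x\ne0}a_s(x)\big(W_s(\cdot|x)-Q_0\big),\qquad
m_s(a)\triangleq\sum_{x\ne0}a_s(x)W_s(\cY_\perp|x),\\
D_s(a)&\triangleq\sum_{x\ne0}a_s(x)\sum_yW_s(y|x)\log\frac{W_s(y|x)}{\widetilde Q(y)} .
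\end{align}
Put $v\triangleq v_1-v_2$. For vectors that vanish on $\cY_\perp$, let $\langle u,u'\rangle\triangleq\sum_{y\in\cY_0}u(y)u'(y)/Q_0(y)$ and $\|u\|^2\triangleq\langle u,u\rangle$. For all other vectors, $\|u\|\triangleq\infty$.

Let $\Gamma_s$ be the cone formed by the restrictions of the vectors $v_s(a)$ to $\cY_\perp$. The channels are \emph{matched} if $\Gamma_1\cap\Gamma_2\ne\{0\}$, and \emph{unmatched} otherwise. In~\cite{SYTA} all nonzero letters are assumed regular, so the channels there are unmatched.

\begin{lemma}\label{lem:geom}
There is a constant $c$ for which the following hold.
\begin{enumerate}
\item[(a)] If $a_s\ne0$ and $m_s(a)=0$, then $D_s(a)>0$.
\item[(b)] If the channels are unmatched, then $|\mu_1|+|\mu_2|\le c|\mu_1-\mu_2|$ for all $\mu_1\in\Gamma_1$ and $\mu_2\in\Gamma_2$.
\item[(c)] If $C=0$, then, after possibly exchanging the states, $|a_1|\le c|v(a)|$ for all $a$.
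\end{enumerate}
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:geom}. \end{IEEEproof}

\section{Main Results and Discussions}\label{sec:results}

We first treat channels with an off-symbol and then arbitrary channels.

\subsection{The Exact Throughput-Key Region}

\begin{theorem}\label{thm:main}
Suppose that there is an off-symbol and that the channels are unmatched. For all $\epsilon,\delta\in(0,1)$,
\begin{equation}\label{eq:region}
\cL^*_{\TV}(\epsilon,\delta)=\bigcup_{a:\,\|v(a)\|\le d}\Big\{(L,S)\in\mathbb R_+^2:\ L\le\min_sD_s(a),\ \ S\ge|D_1(a)-D_2(a)|\Big\}.
\end{equation}
\end{theorem}

For unmatched channels, $\|v(a)\|<\infty$ forces $a$ to use only regular letters. Write $a_s=\gamma_s\bar P_s$ with $\bar P_s$ a probability vector. Then $D_s(a)=\gamma_sD(W_s\|Q_0|\bar P_s)$, and $\|v(a)\|^2$ is the quantity $\Omega$ of~\cite{SYTA}. Hence~\eqref{eq:region} is the inner bound of~\cite[Thm.~1]{SYTA}.

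\begin{theorem}\label{thm:log}
Suppose that there is an off-symbol and that the channels are matched. Then $\cL^*_{\TV}(\epsilon,\delta)=\mathbb R_+^2$. If moreover $C=0$, then
\begin{equation}
\cL^*_{\log}(\epsilon,\delta)=\bigcup_{a:\,\|v(a)\|\le d}\Big\{(L,S)\in\mathbb R_+^2:\ L\le\tfrac12\min_s m_s(a),\ \ S\ge|D_1(a)-D_2(a)|\Big\}.
\end{equation}
\end{theorem}

When $C>0$ the message length is linear in $n$, and Theorem~\ref{thm:lin} gives the region at that scale.

\begin{IEEEproof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:log}]
\step{Preparations} To treat both theorems together, put
\begin{equation}\label{eq:F}
(\ell_n,F_s)\triangleq\begin{cases}(\sqrt n,\ D_s)&\text{for unmatched channels},\\ (\sqrt n\log n,\ m_s/2)&\text{for matched channels}.\end{cases}
\end{equation}

\step{Achievability} We use two lemmas, proved in Appendix~\ref{app:ach}.

\begin{lemma}\label{lem:code}
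Let $W$ be a DMC and $P_n$ a sequence of input laws. Let $I_n$ and $V_n$ be $n$ times the mean and the variance of $\log[W(Y|X)/(P_nW)(Y)]$ when $X\sim P_n$. Suppose that $t_n\to\infty$, that $V_n=o(t_n^2)$, and that the positive integers $M_n,K_n$ satisfy
\[
M_n\le\max\{1,e^{I_n-2t_n}\},\qquad M_nK_n\ge e^{I_n+2t_n}.
\]
Then there are codes for $W$ with $M_n$ messages and $K_n$ keys, with maximal error $o(1)$, whose output laws are within $o(1)$ of $(P_nW)^{\times n}$ in total variation.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Let $\|v(a)\|<\infty$, so that $m_1(a)=m_2(a)\triangleq m$. Let $P_{s,n}(x)=a_s(x)/\sqrt n$ for $x\neq0$, with the remaining mass on $0$. The corresponding quantities of Lemma~\ref{lem:code} satisfy $V_{s,n}=O(\sqrt n\log^2n)$ and
\begin{equation}\label{eq:Isn}
I_{s,n}=\tfrac12m\sqrt n\log n+\sqrt n\,(D_s(a)+h)+O(1),
\end{equation}
where $h$ does not depend on $s$ or $n$ and is zero if $m=0$. Moreover,
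\[
d_{\TV}\big((P_{1,n}W_1)^{\times n},(P_{2,n}W_2)^{\times n}\big)\to2\Phi(\|v(a)\|/2)-1 .
\]
\end{lemma}

Let $\|v(a)\|<d$. Apply Lemma~\ref{lem:code} in each state with $t_n=n^{1/3}$ and
\begin{equation}\label{eq:sizes}
M_n=\max\big\{1,\lfloor e^{\min_sI_{s,n}-2t_n}\rfloor\big\},\qquad K_n=\big\lceil e^{\max_sI_{s,n}+2t_n}/M_n\big\rceil .
\end{equation}
By Lemma~\ref{lem:sparse} and the triangle inequality, this gives $(n,M_n,K_n,\epsilon,\delta)$-codes for large $n$, with
\[
\frac{\log M_n}{\ell_n}\to\min_sF_s(a),\qquad \frac{\log K_n}{\sqrt n}\to|D_1(a)-D_2(a)|.
\]
The case $\|v(a)\|=d$ follows by scaling $a$ and using closedness. For matched channels, there are arbitrarily small $a$ with $\|v(a)\|<d$ and $m>0$. Hence $\cL^*_{\TV}(\epsilon,\delta)=\mathbb R_+^2$ in that case.

\step{Information Density of an Arbitrary Code} The next three lemmas are proved in Appendix~\ref{app:conv}. They hold for arbitrary DMCs, with any fixed letter in the role of $0$. For an input $X^n$ to $W^n$ with output law $Q^n$, put
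\[
\imath(x^n;y^n)\triangleq\log\frac{W^n(y^n|x^n)}{Q^n(y^n)},\qquad \Delta(x^n)\triangleq\sqrt{1+\w(x^n)}\,\log^2n .
\]

\begin{lemma}\label{lem:var}
For $n\ge8$ and every distribution of $X^n$ on $\cX^n$,
\[
\EE\big[\VV[\imath(X^n;Y^n)\mid X^n]\big]\le\big(2\,\EE[\w(X^n)]+|\cX|\big)\log^2n .
\]
\end{lemma}

\begin{lemma}\label{lem:dens}
For every code for $W$ with $M$ messages, $K$ keys and maximal error at most $\epsilon$,
\begin{equation}\label{eq:dens}
\log M-3\Delta(X^n)\le\imath(X^n;Y^n)\le\log(MK)
\end{equation}
with probability $1-O(1/\log^2n)$. The implied constant depends only on $\epsilon$ and $|\cX|$.
\end{lemma}

\begin{lemma}\label{lem:common}
Fix $\eta>0$ and let $n$ be large enough. Consider an $(n,M,K,\epsilon,\delta)$-code and sets $\cE_s\subseteq\cX_s^n\times\cY^n$ with $\PP_1(\cE_1^c)+\PP_2(\cE_2^c)\le1-\delta-\eta$. There are words $x_1^n,x_2^n,y^n$, with $(x_s^n,y^n)\in\cE_s$ and $W_s^n(y^n|x_s^n)>0$ for both $s$, such that
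\begin{align}
\log M&\le\log\frac{W_s^n(y^n|x_s^n)}{Q^{\times n}(y^n)}+4\Delta(x_s^n)\quad\text{for both $s$ and every law $Q$ on $\cY$},\label{eq:msg}\\
\Big|\log\frac{W_1^n(y^n|x_1^n)}{W_2^n(y^n|x_2^n)}\Big|&\le\log K+4\Delta(x_1^n)+4\Delta(x_2^n).\label{eq:key}
\end{align}
\end{lemma}

Call $(x^n,y^n)$ \emph{$B$-typical} in state $s$ if
\begin{equation}\label{eq:typ}
|N(x,y)-N(x)W_s(y|x)|\le B\sqrt{N(x)W_s(y|x)}\qquad\text{for all }x,y .
\end{equation}
For every input word, Chebyshev's inequality shows that this fails with probability at most $|\cX_s||\cY|/B^2$.

\step{Statement of the Converse} We prove the following claim. It contains both converses, and it allows an unlimited key for later use.

\emph{Claim.} Let $L\in[0,\infty)$ and $S\in[0,\infty]$. Assume either that $C=0$, or that the channels are unmatched and $S<\infty$. Suppose that, along some infinite sequence of blocklengths, there are $(n,M_n,K_n,\epsilon,\delta)$-codes with $\liminf\ell_n^{-1}\log M_n\ge L$ and $\limsup n^{-1/2}\log K_n\le S$. Then the polyhedron
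\[
\cF\triangleq\big\{a:\ v(a)=0\text{ on }\cY_\perp,\ \ \min_sF_s(a)\ge L,\ \ |D_1(a)-D_2(a)|\le S\big\}
\]
contains a point with $\|v(a)\|\le d$.

We assume that there is no such point and derive a contradiction.

\step{Choice of the Test} There are $d'>d$ and $T:\cY\to\mathbb R$ with $\EE_{Q_0}[T^2]\le1$ such that
\begin{equation}\label{eq:sep}
T\cdot v(a)\triangleq\sum_yT(y)\,v(a)(y)>d'\qquad\text{for all }a\in\cF .
\end{equation}
If $\cF$ is empty, take $T=0$. Otherwise $v(\cF)$ is a polyhedron, so it has an element $u$ of least norm, and $\|u\|>d$. By convexity, $\langle u,v(a)\rangle\ge\|u\|^2$ on $\cF$. Take $T=u/(\|u\|Q_0)$ on $\cY_0$, $T=0$ on $\cY_\perp$, and any $d'\in(d,\|u\|)$.

To a word $x^n\in\cX_s^n$ associate the vector $a_s(x)=N(x)/\sqrt n$, $x\ne0$, and put
\[
Z_s(x^n,y^n)\triangleq\frac1{\sqrt n}\sum_{i=1}^n\big(T(y_i)-\EE_{W_s(\cdot|x_i)}[T]\big).
\]
Given $x^n$, this is a sum of independent centered terms of size $O(n^{-1/2})$. If $|v_s(a)|\le n^{1/4}$, its variance is at most
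\[
\sum_y\big(Q_0(y)+v_s(a)(y)/\sqrt n\big)T(y)^2\le1+O(n^{-1/4}).
\]
Every sequence of such words has a subsequence along which the variance converges to some $\sigma^2\in[0,1]$. Along it, $Z_s$ converges in law to $\mathcal N(0,\sigma^2)$ by Lindeberg's theorem. Hence, uniformly over these words, $(-1)^sZ_s>d'/2$ has probability at most $\Phi(-d'/2)+o(1)$.

Let $\cE_s$ be the set of $B$-typical pairs for which $|v_s(a)|>n^{1/4}$ or $(-1)^sZ_s\le d'/2$. Since $2\Phi(-d'/2)<1-\delta$, we can fix $B$ large and $\eta$ small so that Lemma~\ref{lem:common} applies for all large $n$ in our sequence. Let $x_1^n,x_2^n,y^n$ be the words that it provides, and let $a^{(n)}$ be the pair of vectors associated with $(x_1^n,x_2^n)$.

\step{Consequences of Typicality} Summing~\eqref{eq:typ} over $x$ gives
\begin{equation}\label{eq:counts}
\big|N(y)-nQ_0(y)-\sqrt n\,v_s(a^{(n)})(y)\big|\le B\sqrt{|\cX_s|\big(nQ_0(y)+\sqrt n\,v_s(a^{(n)})(y)\big)} .
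\end{equation}
The right side is $O(\sqrt n)$, and $N(y)$ is the same for both states. Therefore $|v(a^{(n)})|=O(1)$.

Positions with input $0$ contribute nothing to the next logarithm, so~\eqref{eq:typ} also gives
\begin{equation}\label{eq:llr}
\log\frac{W_s^n(y^n|x_s^n)}{\widetilde Q^{\times n}(y^n)}=\sqrt n\,D_s(a^{(n)})+O\big(\sqrt{\w(x_s^n)}\big).
\end{equation}
Since $\w(x_s^n)=\sqrt n\,|a_s^{(n)}|$, we have $\Delta(x_s^n)\le n^{1/4}(1+|a_s^{(n)}|)\log^2n$. If $S<\infty$, then~\eqref{eq:key} and~\eqref{eq:llr} yield
\begin{equation}\label{eq:keyapprox}
|D_1(a^{(n)})-D_2(a^{(n)})|\le S+o(1)\,(1+|a^{(n)}|).
\end{equation}

\step{Heavy Codewords} Suppose that $a^{(n)}$ is unbounded. Pass to a subsequence along which $|a^{(n)}|\to\infty$ and $a^{(n)}/|a^{(n)}|\to b\ne0$. Then $v(b)=0$. If $S<\infty$, then also $D_1(b)=D_2(b)$, by~\eqref{eq:keyapprox}.

If $C>0$, our hypothesis says that the channels are unmatched and $S<\infty$. Then $m_1(b)=m_2(b)=0$, and Lemma~\ref{lem:geom}(a) gives $D_1(b)=D_2(b)>0$. A large multiple of $b$ therefore lies in $\cF$, which contradicts~\eqref{eq:sep}.

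If $C=0$, label the states as in Lemma~\ref{lem:geom}(c). Then $a_1^{(n)}$ is bounded, so $b_1=0$ and $v_2(b)=0$. Lemma~\ref{lem:geom}(a) gives $D_2(b)>0=D_1(b)$, which forces $S=\infty$.

Two cases remain:
\begin{enumerate}
\item[(i)] $a^{(n)}$ is bounded;
\item[(ii)] $S=\infty$, $a_1^{(n)}$ is bounded, and some $b=(0,b_2)$ has $v_2(b)=0$ and $D_2(b)>0$.
\end{enumerate}

\step{Passage to the Limit} In both cases, $v_1(a^{(n)})$ and $v_2(a^{(n)})$ are bounded. By the definition of $\cE_s$, for large $n$,
\begin{equation}\label{eq:test}
T\cdot v(a^{(n)})=Z_2(x_2^n,y^n)-Z_1(x_1^n,y^n)\le d' .
\end{equation}
For $y\in\cY_\perp$, the right side of~\eqref{eq:counts} is now $O(n^{1/4})$. Hence $v(a^{(n)})=O(n^{-1/4})$ on $\cY_\perp$, and the number of letters of $y^n$ in $\cY_\perp$ is $N_\perp=\sqrt n\,m_s(a^{(n)})+O(n^{1/4})$.

Apply~\eqref{eq:msg} with the law $Q$ that equals $(1-\lambda|\cY_\perp|)Q_0$ on $\cY_0$ and $\lambda$ on $\cY_\perp$. For each $s$ such that $a_s^{(n)}$ is bounded,~\eqref{eq:llr} gives
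\[
\log M_n\le\sqrt n\,D_s(a^{(n)})+N_\perp\log(1/\lambda)+O(n\lambda)+o(\sqrt n).
\]
For matched channels take $\lambda=n^{-1/2}$. For unmatched channels, Lemma~\ref{lem:geom}(b) gives $m_s(a^{(n)})=O(n^{-1/4})$, so $N_\perp=O(n^{1/4})$, and we take $\lambda=1/n$. Either way, $\liminf F_s(a^{(n)})\ge L$.

In case (i), a limit point $a$ of $a^{(n)}$ therefore lies in $\cF$. By~\eqref{eq:test} it has $T\cdot v(a)\le d'$, which contradicts~\eqref{eq:sep}.

In case (ii), pass to a subsequence along which $a_1^{(n)}$ and $v_2(a^{(n)})$ converge. The image of $v_2$ is a finitely generated cone and hence closed. So the two limits are $a_1$ and $v_2(a)$ for some $a$. This $a$ satisfies $F_1(a)\ge L$ and $T\cdot v(a)\le d'$, and $v(a)=0$ on $\cY_\perp$. For matched channels, the last property gives $F_2(a)=F_1(a)$. For unmatched channels, adding a large multiple of $b$ makes $F_2(a)\ge L$ and changes neither $v(a)$ nor $F_1(a)$. Again we have a point of $\cF$ that violates~\eqref{eq:sep}. This proves the claim.
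\end{IEEEproof}

For binary inputs the region has a closed form.

\begin{corollary}\label{cor:binary}
Let $\cX_1=\cX_2=\{0,1\}$, where $0$ is an off-symbol and $1$ is regular in both states. Put $f_s=(W_s(\cdot|1)-Q_0)/D(W_s(\cdot|1)\|Q_0)$. Label the states so that $\|f_1\|\ge\|f_2\|$, and let $r=\max\{1,\langle f_1,f_2\rangle/\|f_2\|^2\}$. Then $(L,S)\in\cL^*_{\TV}(\epsilon,\delta)$ if and only if
\[
\big\|Lf_1-\min\{L+S,\,rL\}\,f_2\big\|\le d .
\]
In particular, the supremum of the achievable $L$ is $d/\|f_1-rf_2\|$, which is the lower bound of~\cite[Cor.~1]{SYTA}.
\end{corollary}
\begin{IEEEproof}
Put $z_s=D_s(a)$. We must minimize $\|z_1f_1-z_2f_2\|$ subject to $\min_sz_s\ge L$ and $|z_1-z_2|\le S$. By scaling down, we may assume that $\min_sz_s=L$. If $z_1>z_2$, exchanging them does not increase the norm, so we may take $z_1=L$. The squared norm is a convex quadratic in $z_2$, and its minimum over $[L,L+S]$ is at $\min\{L+S,rL\}$.
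\end{IEEEproof}

\subsection{Arbitrary Pairs of Channels}

We now drop the assumption that an off-symbol exists.

\begin{theorem}\label{thm:lin}
For every pair of DMCs and all $\epsilon,\delta\in(0,1)$,
\[
\cL^*_{\mathrm{lin}}(\epsilon,\delta)=\bigcup_{(P_1,P_2)\in\cP}\Big\{(L,S)\in\mathbb R_+^2:\ L\le\min_sI(P_s,W_s),\ \ S\ge|I(P_1,W_1)-I(P_2,W_2)|\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
For achievability, apply Lemma~\ref{lem:code} to $P_1$ and $P_2$, with $t_n=n^{2/3}$ and the sizes~\eqref{eq:sizes}. Both output laws approach the same product law.

For the converse, apply Lemma~\ref{lem:common} with $\cE_s$ the set of $B$-typical pairs and $B$ large. Pass to a subsequence along which the types of $x_1^n,x_2^n,y^n$ converge to $P_1,P_2,Q_*$. Typicality gives $P_1W_1=Q_*=P_2W_2$ and
\[
\frac1n\log W_s^n(y^n|x_s^n)\to I(P_s,W_s)-H(Q_*).
\]
Also $\Delta(x_s^n)=o(n)$. The bound on $L$ follows from~\eqref{eq:msg} with $Q$ the type of $y^n$, whatever the key size. The bound on $S$ follows from~\eqref{eq:key}.
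\end{IEEEproof}

Suppose now that $C=0$, and let $\cG_s$ be the convex hull of the rows of $W_s$. A point of $\cG_s$ that is not extreme equals $PW_s$ for some $P$ with $I(P,W_s)>0$. Hence every point of $\cG_1\cap\cG_2$ is extreme in at least one $\cG_s$. The midpoint of two distinct common points would be extreme in neither. So $\cG_1\cap\cG_2$ is a single point $Q_0$, and $Q_0$ is a row of at least one channel.

If $Q_0$ is not a row of the other channel, we adjoin it as a new letter. The resulting \emph{completed pair} has an off-symbol. It still has $C=0$, because the hulls are unchanged and an extreme point is produced only by a deterministic input. Below, the notions of Section~\ref{sec:model} and~\eqref{eq:F} refer to the completed pair, while $M^*$ refers to the original channels. Put
\begin{equation}
\Lambda\triangleq\sup\big\{\min_sF_s(a):\ \|v(a)\|\le1\big\}.
\end{equation}

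The lowest regime needs a few more definitions. A state is \emph{poor} if it has no regular letter. A \emph{pattern} for state $s$ is a finite, possibly empty, word $\pi$ of singular letters. Let $\Pi_{s,\pi}$ be the law of the count vector $\bN=(N(y))_{y\in\cY_\perp}$ when $\pi$ is sent over $W_s$. For an integer $k\ge0$, the pattern is \emph{$k$-admissible} if $s$ is not poor or if $\Pi_{s,\pi}(|\bN|<k)\le\epsilon$. Define
\begin{equation}
\delta_k\triangleq\inf d_{\TV}(\Pi_1,\Pi_2),
\end{equation}
where $\Pi_s$ ranges over finite mixtures of laws $\Pi_{s,\pi}$ with $\pi$ $k$-admissible. If some state has no such pattern, put $\delta_k=1$. These numbers depend on $\epsilon$, and $0=\delta_0\le\delta_1\le\cdots$.

\begin{theorem}\label{thm:all}
Let $W_1,W_2$ be any DMCs with $\cP\ne\emptyset$, let $\epsilon,\delta\in(0,1)$, and write $M^*=M^*(n,\epsilon,\delta)$.
\begin{enumerate}
\item[(a)] If $C>0$, then $\log M^*\sim Cn$.
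\item[(b)] If $C=0$ and the channels are matched, then $0<\Lambda<\infty$ and $\log M^*\sim d\Lambda\sqrt n\log n$.
\item[(c)] If $C=0$, the channels are unmatched and no state is poor, then $0<\Lambda<\infty$ and $\log M^*\sim d\Lambda\sqrt n$.
\item[(d)] In the remaining case, $\delta_k\to1$ as $k\to\infty$. If $\delta<\delta_{k+1}$, then $M^*=O(n^k)$. If $\delta_k<\delta<\delta_{k+1}$, then $M^*=\Theta(n^k)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Part (a) was shown in the proof of Theorem~\ref{thm:lin}, and part (d) is proved in Appendix~\ref{app:poly}.

In (b) and (c), $\Lambda$ is finite by Lemma~\ref{lem:geom}(c). It is positive in (b) by the definition of matched channels, and in (c) by Lemma~\ref{lem:geom}(a). A code for the original pair is also a code for the completed pair. The claim above, with $S=\infty$, therefore gives $\limsup\ell_n^{-1}\log M^*\le d\Lambda$.

If no letter was adjoined, achievability has already been proved. Suppose that $0$ was adjoined to state $2$. Choose $P_0$ on the original alphabet with $P_0W_2=Q_0$. Since $Q_0$ is not an original row, $I(P_0,W_2)>0$. In the input law $P_{2,n}$ of Lemma~\ref{lem:sparse}, redistribute the mass of $0$ according to $P_0$. The output law does not change, but now $I_{2,n}=nI(P_0,W_2)+o(n)$. Also $V_{2,n}=O(n)$, because $\sum_yQ(y)\log^2Q(y)\le|\cY|$ for every law $Q$.

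Keep the value of $M_n$ used for the completed pair, and take $K_n=\lceil\exp(I_{2,n}+2n^{2/3})\rceil$. Lemma~\ref{lem:code} applies with $t_n=n^{1/3}$ in state $1$ and $t_n=n^{2/3}$ in state $2$. It gives codes for the original pair with the same throughput.
\end{IEEEproof}

The proof also settles the key requirement in (b) and (c) when the letter $0$ has to be adjoined to state $2$. The key rate $\min\{I(P_0,W_2):P_0W_2=Q_0\}>0$ suffices for the optimal throughput. By Theorem~\ref{thm:lin}, the state cannot be masked at all with a smaller key rate.

\subsection{Examples}\label{sec:examples}

In each example the inputs are binary and $0$ is an off-symbol.

\emph{1) Binary outputs.} Let $Q_0=\mathrm{Bern}(\frac12)$ and $0<q<p<\frac12$. Put $g(p)=2p/D(\mathrm{Bern}(\frac12+p)\|Q_0)$, a strictly decreasing function. Let $W_1(\cdot|1)=\mathrm{Bern}(\frac12+q)$.

If $W_2(\cdot|1)=\mathrm{Bern}(\frac12-p)$, Corollary~\ref{cor:binary} gives the region $L\le d/(g(p)+g(q))$, $S\ge0$. The upper bound of~\cite[Cor.~2]{SYTA} is $dp/((p+q)g(p))$. Its ratio to the true value tends to infinity as $q\to0$.

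If instead $W_2(\cdot|1)=\mathrm{Bern}(\frac12+p)$, the region is
\[
L\le\frac{d+S\,g(p)}{g(q)-g(p)} .
\]
Here $C>0$, so the square-root law is caused only by the shortage of key.

\emph{2) Matched channels.} The example of~\cite[Sec.~III-D]{SYTA} has $Q_0=(\frac12,\frac12,0)$, $W_1(\cdot|1)=(0,\frac12,\frac12)$ and $W_2(\cdot|1)=(\frac12,0,\frac12)$, so $C=0$. A finite $\|v(a)\|$ requires $a_1=a_2=\gamma$. Then $\|v(a)\|=\gamma$, $m_s(a)=\gamma/2$ and $D_1(a)=D_2(a)$. Hence
\[
\log M^*(n,\epsilon,\delta)\sim\tfrac12\Phi^{-1}\Big(\frac{1+\delta}2\Big)\sqrt n\log n,
\]
and a key of $o(\sqrt n)$ nats suffices.

The constant $\frac12\sqrt{\log(1/(1-\delta))}$ is stated to be achievable in~\cite{SYTA}, and for small $\delta$ it exceeds ours. The reason is that the parameters chosen in~\cite[App.~I]{SYTA} bound the distance by $\sqrt\delta$ rather than by $\delta$. With $\delta^2$ in place of $\delta$, that constant is $0.101$ at $\delta=0.2$, against the exact value $0.127$.

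\emph{3) Poor states.} Let $Q_0=(1,0,0)$, $W_1(\cdot|1)=(0,1,0)$ and $W_2(\cdot|1)=(0,\frac12,\frac12)$. A pattern is $k$-admissible exactly when its length is at least $k$. The third output letter is then absent with probability $1$ in state $1$, and with probability at most $2^{-k}$ in state $2$. So $\delta_k\ge1-2^{-k}$, and patterns of length $k$ give equality. Thus every exponent $k$ in Theorem~\ref{thm:all}(d) occurs.

\subsection{Discussion}
Two features of the model are needed for the results to take this form.
\begin{itemize}
\item \emph{Maximal error.} Under an average error constraint, one may add a fraction $\epsilon'<\epsilon$ of messages that are sent as the all-zero word in both states. This multiplies the distance by $1-\epsilon'$, so the strong converse fails.
\item \emph{Two states.} Take three noiseless channels, where state $s\in\{1,2,3\}$ can produce every letter of $\{0,1,2,3\}$ except $s$. The only common output law is a point mass, so the analogue of $C$ is zero. Let one key bit choose $j\in\{1,2,3\}\setminus\{s\}$, and send a uniform word in $\{0,j\}^n$. The rate is $\log2$, and all pairwise distances are at most $\frac12$. So Theorem~\ref{thm:lin} does not extend verbatim to three states.
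\end{itemize}

\section{Conclusion}\label{sec:concl}

The inner bound of~\cite{SYTA} is the exact throughput-key region, and the method that proves this also gives the growth of the optimal code size for every pair of DMCs. One boundary case is left open. In Theorem~\ref{thm:all}(d), we do not determine the exponent when $\delta$ equals one of the thresholds $\delta_k$. We have not treated continuous alphabets, second-order terms, or an adversary with a channel of its own.

\appendices

\section{Proof of Lemma~\ref{lem:geom}}\label{app:geom}

(a) If $m_s(a)=0$, then $a_s$ uses only regular letters. Thus $D_s(a)=\sum_{x\neq0}a_s(x)D(W_s(\cdot|x)\|Q_0)$, with the sum restricted to those letters. This is positive because the rows are distinct.

(b) The cones $\Gamma_s$ are finitely generated, hence closed. The continuous function $|\mu_1-\mu_2|$ has no zero on the compact set $\{\mu_s\in\Gamma_s,\ |\mu_1|+|\mu_2|=1\}$. The bound follows by homogeneity.

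(c) Suppose that $v(b)=0$ with $b_1\ne0$ and $b_2\ne0$. For small $t>0$, let $P_s(x)=tb_s(x)$ for $x\ne0$, with the remaining mass on $0$. Then $(P_1,P_2)\in\cP$ and both mutual informations are positive, contrary to $C=0$.

The set $\{b:v(b)=0\}$ is closed under addition. So one fixed component, say $b_1$, vanishes on all of it. The compact set $\{v_1(a):|a_1|=1\}$ is then disjoint from the closed cone $\{v_2(a)\}$, and the two are at positive distance. Homogeneity completes the proof.

\section{Proofs of Lemmas~\ref{lem:code} and~\ref{lem:sparse}}\label{app:ach}

\step{Proof of Lemma~\ref{lem:code}} We omit the index $n$. Define $\zeta\to0$ by $\zeta^3/4=2V/t^2+3e^{-t/2}$, and let $n$ be so large that $\zeta<1$. Draw independent codewords from $P^{\times n}$ for $M'=\lfloor(1+\zeta)M\rfloor$ messages and $K'=\lfloor(1+\zeta)K\rfloor$ keys. Let $\imath$ be the information density for the input $P^{\times n}$. It has mean $I$ and variance $V$.

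If $M=1$, then $M'=1$ and there are no decoding errors. Otherwise, Shannon's threshold decoder with threshold $I-t$ has expected average error at most
\[
\PP(\imath\le I-t)+M'e^{-(I-t)}\le V/t^2+2e^{-t}.
\]
The soft covering bound~\cite[Cor.~VII.2]{Cuff} states that, for every $\tau$, the expected distance between the output law and $(PW)^{\times n}$ is at most
\[
\PP(\imath>\tau)+\tfrac12\sqrt{e^\tau/(M'K')} .
\]
For $\tau=I+t$ this is at most $V/t^2+e^{-t/2}$. Fix a codebook whose average error and distance add up to at most $\zeta^3/4$.

By Markov's inequality, at most $\zeta K'/2\le\zeta K$ keys have average error above $\zeta^2/2$. For each other key, at most $\zeta M'/2\le\zeta M$ messages have error above $\zeta$. Now $K'-K=\lfloor\zeta K\rfloor$ and $M'-M=\lfloor\zeta M\rfloor$. We can therefore keep $K$ keys, and $M$ messages for each of them, all with error at most $\zeta$. Relabel the messages separately for each key. We have kept a fraction at least $(1+\zeta)^{-2}\ge1-2\zeta$ of the codewords, so the output law moves by at most $2\zeta$.

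\step{Proof of Lemma~\ref{lem:sparse}} We omit the argument $a$. The output laws are $Q_{s,n}=Q_0+v_s/\sqrt n$. The single-letter information density is $O(n^{-1/2})$ when $X=0$ and $O(\log n)$ otherwise, which gives the bound on $V_{s,n}$. Next,
\[
I_{s,n}=\sqrt n\,D_s-n\sum_yQ_{s,n}(y)\log\frac{Q_{s,n}(y)}{\widetilde Q(y)} .
\]
By Taylor expansion, $n$ times the sum over $\cY_0$ equals $\sqrt n\sum_{y\in\cY_0}v_s(y)+O(1)=-m\sqrt n+O(1)$. Over $\cY_\perp$, it equals $\sqrt n\sum_{y\in\cY_\perp}v_s(y)\log v_s(y)-\frac12m\sqrt n\log n$. This proves~\eqref{eq:Isn} with $h=m-\sum_{y\in\cY_\perp}v_s(y)\log v_s(y)$. The value of $h$ is the same in both states because $v_1=v_2$ on $\cY_\perp$.

The last assertion extends~\cite[Lemma~1]{SYTA}. It is trivial if $v=0$. Otherwise, for large $n$ the two laws have the same support, and on it $Q_{1,n}/Q_{2,n}=1+z$, where $z=0$ on $\cY_\perp$ and
\[
z=O(n^{-1/2}),\qquad \EE_{Q_{2,n}}[z]=0,\qquad n\EE_{Q_{2,n}}[z^2]\to\|v\|^2 .
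\]
Expand $\log(1+z)$ to second order and apply Lindeberg's theorem. The log-likelihood ratio of the product laws converges in law to $\mathcal N(\|v\|^2/2,\|v\|^2)$ in state $1$ and to $\mathcal N(-\|v\|^2/2,\|v\|^2)$ in state $2$. The distance is the difference between the two probabilities that it is positive. This tends to $2\Phi(\|v\|/2)-1$.

\section{Proofs of Lemmas~\ref{lem:var}, \ref{lem:dens} and~\ref{lem:common}}\label{app:conv}

\step{Proof of Lemma~\ref{lem:var}} We use the Efron--Stein inequality~\cite[Thm.~3.1]{BLM} in the following form. If $Y_1,\dots,Y_n$ are independent and $f_i(y^n)$ does not depend on $y_i$, then
\[
\VV[f(Y^n)]\le\sum_{i=1}^n\EE\big[(f(Y^n)-f_i(Y^n))^2\big].
\]
Fix $x^n$ of positive probability. Given $X^n=x^n$, the outputs are independent. Whenever $W^n(y^n|x^n)>0$, Bayes' rule gives
\[
\imath(x^n;y^n)=\log\PP(X_i=x_i\mid Y^n=y^n)+\log\frac{\PP(X^n=x^n\mid X_i=x_i,Y^n=y^n)}{\PP(X^n=x^n)} .
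\]
The last term does not depend on $y_i$, since the factor $W(y_i|x_i)$ cancels from the conditional probability. Take this term as $f_i$ and average over $x^n$. With $p_i(x)=\PP(X_i=x\mid Y^n)$, we obtain
\[
\EE\big[\VV[\imath\mid X^n]\big]\le\sum_{i=1}^n\EE\Big[\sum_xp_i(x)\log^2p_i(x)\Big].
\]
For $p\in[0,1]$ and $n\ge8$,
\[
p\log^2p\le1-p\qquad\text{and}\qquad p\log^2p\le(p+1/n)\log^2n .
\]
The first bound follows from $\log(1/p)\le p^{-1/2}-p^{1/2}$. The second is clear for $p\ge1/n$, and holds for $p<1/n$ because $p\log^2p$ increases on $[0,e^{-2}]$. Use the first bound for $x=0$ and the second for $x\ne0$. The inner sum is then at most $\big(2(1-p_i(0))+|\cX|/n\big)\log^2n$. Finally, $\sum_i\EE[1-p_i(0)]=\EE[\w(X^n)]$.

\step{Proof of Lemma~\ref{lem:dens}} The upper bound always holds, since $Q^n(y^n)\ge W^n(y^n|x^n)/(MK)$ for every codeword.

For the lower bound, write $X,Y$ for $X^n,Y^n$, and put $\theta=\log^2n$, so that $\theta\le\Delta(X)$. Let $Y'$ be a second output for the same message and key, conditionally independent of $Y$. Let $\tau(X)$ be the type of $X$, and define
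\[
Q_\tau(y^n)=\PP(\tau(X)=\tau,\,Y=y^n),\qquad \jmath(x^n;y^n)=\log\frac{W^n(y^n|x^n)}{Q_{\tau(x^n)}(y^n)}\ \ge\ \imath(x^n;y^n).
\]
We bound the probabilities of three events.

First, $\jmath(X;Y)>\imath(X;Y)+\theta$ means that $Q_{\tau(X)}(Y)<e^{-\theta}Q^n(Y)$. Summing over types and outputs, this has probability at most $(n+1)^{|\cX|}e^{-\theta}$.

Second, condition on $\tau(X)=\tau$. The weight is then a constant $w$, and $\jmath$ differs by a constant from the information density of the conditional input law. Lemma~\ref{lem:var} and Chebyshev's inequality give
\[
\PP\big(\jmath(X;Y')>\jmath(X;Y)+\Delta(X)\,\big|\,\tau(X)=\tau\big)\le\frac{2(2w+|\cX|)\log^2n}{(1+w)\log^4n}\le\frac{4+2|\cX|}{\log^2n}.
\]

Third, let $\mathcal D_{m,k}$ be the decoding sets, which are disjoint for each key $k$. The probability that $Y'$ is decoded correctly and $\imath(X;Y')\le\log M-\theta$ is at most
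\[
\frac1{MK}\sum_{k,m}Me^{-\theta}Q^n(\mathcal D_{m,k})\le e^{-\theta}.
\]

Suppose that $\imath(X;Y)<\log M-3\Delta(X)$ and that $Y'$ is decoded correctly. If neither of the first two events occurs, then
\[
\imath(X;Y')\le\jmath(X;Y')\le\imath(X;Y)+2\Delta(X)<\log M-\theta,
\]
so the third occurs. Given the message and the key, $Y'$ is independent of $(X,Y)$ and is decoded correctly with probability at least $1-\epsilon$. Hence
\[
(1-\epsilon)\,\PP\big(\imath(X;Y)<\log M-3\Delta(X)\big)\le\big((n+1)^{|\cX|}+1\big)e^{-\theta}+\frac{4+2|\cX|}{\log^2n}.
\]

\step{Proof of Lemma~\ref{lem:common}} The measure $\nu=\min\{Q_1^n,Q_2^n\}$ has mass at least $1-\delta$. Let $\imath_s$ be the information density in state $s$. Let $\mathcal B_s$ be the set of $y^n$ for which some pair $(x^n,y^n)\in\cE_s$ of positive $\PP_s$-probability satisfies~\eqref{eq:dens}. By Lemma~\ref{lem:dens},
\[
\nu(\mathcal B_s^c)\le Q_s^n(\mathcal B_s^c)\le\PP_s(\cE_s^c)+o(1).
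\]
Thus $\nu(\mathcal B_1\cap\mathcal B_2)\ge\eta-o(1)$.

Again let $\theta=\log^2n$. The words with $|\log(Q_1^n(y^n)/Q_2^n(y^n))|>\theta$ have $\nu$-mass at most $2e^{-\theta}$. The maximum of $Q^{\times n}(y^n)$ over $Q$ is attained at the type of $y^n$, so it sums to at most $1$ over each type class. The words with $\nu(y^n)<e^{-\theta}\max_QQ^{\times n}(y^n)$ therefore have $\nu$-mass at most $(n+1)^{|\cY|}e^{-\theta}$.

For large $n$, some $y^n\in\mathcal B_1\cap\mathcal B_2$ lies in neither exceptional set. Choose $x_s^n$ as in the definition of $\mathcal B_s$. The lower bound in~\eqref{eq:dens}, together with $Q_s^n(y^n)\ge e^{-\theta}Q^{\times n}(y^n)$, gives~\eqref{eq:msg}. Both bounds in~\eqref{eq:dens}, inserted in the identity
\[
\log\frac{W_1^n(y^n|x_1^n)}{W_2^n(y^n|x_2^n)}=\imath_1(x_1^n;y^n)-\imath_2(x_2^n;y^n)+\log\frac{Q_1^n(y^n)}{Q_2^n(y^n)},
\]
give~\eqref{eq:key}.

\section{Proof of Theorem~\ref{thm:all}(d)}\label{app:poly}

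Here the channels are unmatched and some state is poor. Let $q=\min_{y\in\cY_0}Q_0(y)$. If $0$ was adjoined to a state, then $Q_0$ is a mixture of regular rows of that state. So in a poor state, $0$ is an original letter.

\step{The Thresholds Tend to One} The mean $\mu$ of $\Pi_{s,\pi}$ lies in $\Gamma_s$. Each coordinate of $\bN$ is a sum of independent indicators, so $\EE[|\bN-\mu|^2]\le|\cY||\mu|$. Fix $B>0$. Let $\mathcal U_s$ be the union of the balls $\{z:|z-\mu|\le B\sqrt{|\mu|}\}$ over the $k$-admissible patterns of state $s$. Every mixture $\Pi_s$ in the definition of $\delta_k$ has $\Pi_s(\mathcal U_s)\ge1-|\cY|/B^2$.

If $\mathcal U_1$ meets $\mathcal U_2$, Lemma~\ref{lem:geom}(b) gives admissible means with $|\mu_1|+|\mu_2|\le2cB\sqrt{|\mu_1|+|\mu_2|}$, that is, $|\mu_1|+|\mu_2|\le4c^2B^2$. In a poor state, admissibility implies $|\mu|\ge(1-\epsilon)k$. So the two sets are disjoint for large $k$, and then $\delta_k\ge1-2|\cY|/B^2$. Since $B$ is arbitrary, $\delta_k\to1$.

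\step{Converse} Let $\delta<\delta_{k+1}$. The pattern of a codeword is its subword of singular letters, and it determines the law of $\bN$. Call a codeword bad if its pattern is not $(k+1)$-admissible. Bad codewords occur only in poor states, so they equal $0$ outside their patterns.

By the law of large numbers, only finitely many patterns are not $(k+1)$-admissible. Hence there are constants $w$ and $\eta>0$ such that every bad codeword $x^n$ has weight at most $w$ and gives $|\bN|\le k$ with probability at least $\epsilon+\eta$. Its decoding set $\mathcal D$ then satisfies
\[
\eta\le W_s^n\big(\mathcal D\cap\{|\bN|\le k\}\,\big|\,x^n\big)\le q^{-w}\,\widetilde Q^{\times n}\big(\mathcal D\cap\{|\bN|\le k\}\big).
\]
For each key the decoding sets are disjoint, and
\[
\widetilde Q^{\times n}(|\bN|\le k)=\sum_{j\le k}\binom nj|\cY_\perp|^j=O(n^k).
\]
So each key has $O(n^k)$ bad codewords, and in each state the bad fraction is at most some $\beta=O(n^k/M)$. If $\beta<1$, the law of $\bN$ in each state is within $\beta$ of a mixture over $(k+1)$-admissible patterns. This gives $\delta\ge\delta_{k+1}-2\beta$, which is also trivially true if $\beta\ge1$. Thus $\beta\ge(\delta_{k+1}-\delta)/2$, and $M=O(n^k)$.

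\step{Code Construction} Let $\delta_k<\delta$. Choose finite mixtures $\Pi_1,\Pi_2$ over $k$-admissible patterns, with rational weights and $d_{\TV}(\Pi_1,\Pi_2)<\delta$. Let $w$ bound the lengths of their patterns. Put $M=\max\{1,\lfloor4^{-w}\binom nk\rfloor\}$.

The key consists of independent uniform components. They select a pattern for each state according to the mixture weights, a uniform permutation of the $n$ positions, and the keys of the inner codes below. The encoder applies the permutation last, and the decoder undoes it.

In a poor state, the selected pattern has some length $j$ with $k\le j\le w$. A set of $j$ positions meets at most $\binom jk\binom{n-k}{j-k}$ such sets in $k$ or more points. A greedy choice therefore gives at least $\binom nk/\binom jk^2\ge M$ sets of size $j$ whose pairwise intersections have size less than $k$. Assign one set to each message. Write the pattern on that set and $0$ elsewhere. Any $k$ outputs in $\cY_\perp$ identify the set, so the error is at most $\epsilon$.

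In a state that is not poor, write the pattern in the first $w$ positions, padded with a regular letter. On the other $n-w$ positions, use an inner code from Lemma~\ref{lem:code} with $M$ messages and sufficiently many keys.
\begin{itemize}
\item If $0$ is an original letter, let $P_n$ put mass $n^{-2/3}$ on a regular letter and the rest on $0$. Then $I_n=\Theta(n^{1/3})$, $V_n=O(n^{1/3})$ and $nD(P_nW_s\|Q_0)=O(n^{-1/3})$. Take $t_n=n^{1/4}$.
\item If $0$ was adjoined, take $P_n=P_0$ on the original alphabet with $P_0W_s=Q_0$, and $t_n=n^{2/3}$.
\end{itemize}
In both cases the maximal error is $o(1)$, and the output law of the inner code is within $o(1)$ of $Q_0^{\times(n-w)}$. In the first case this uses Pinsker's inequality.

\step{Masking} Up to $o(1)$ in total variation, the output in either state has the following law. Send the pattern, padded to length $w$ with $0$ or a regular letter. Append $n-w$ independent samples of $Q_0$, and permute uniformly.

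Condition on the pattern, on which of the first $w$ outputs lie in $\cY_\perp$, on their values, and on their positions after the permutation. The other outputs among the first $w$ are independent and have densities at most $1/q$ with respect to $Q_0$. They are placed uniformly among the remaining positions.

Let $R$ be the density of the outputs in all remaining positions with respect to the product of $Q_0$. It is an average over placements. Expand $\EE_{Q_0}[R^2]$ over two independent placements. Disjoint placements contribute $1$. Overlapping ones have probability $O(1/n)$ and contribute at most $q^{-w}$. Hence $\EE_{Q_0}[(R-1)^2]=O(1/n)$.

Thus $Q_s^n$ is within $o(1)$ of the law obtained by drawing $\bN\sim\Pi_s$, placing the letters that it counts uniformly at random, and filling the other positions independently from $Q_0$. The last two operations do not depend on $s$. Therefore $d_{\TV}(Q_1^n,Q_2^n)\le d_{\TV}(\Pi_1,\Pi_2)+o(1)<\delta$ for large $n$, and $M^*\ge M=\Theta(n^k)$.

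\begin{thebibliography}{99}
\bibitem{SYTA} S.~Salehkalaibar, M.~H. Yassaee, V.~Y.~F. Tan, and M.~Ahmadipour, ``State masking over a two-state compound channel,'' arXiv:2012.01706, 2020.
\bibitem{MS} N.~Merhav and S.~Shamai, ``Information rates subject to state masking,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~6, 2007.
\bibitem{WW} L.~Wang and G.~W. Wornell, ``Communication over discrete channels subject to state obfuscation,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~12, 2024.
\bibitem{BGT} B.~A. Bash, D.~Goeckel, and D.~Towsley, ``Limits of reliable communication with low probability of detection on AWGN channels,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~9, 2013.
\bibitem{WWZ} L.~Wang, G.~W. Wornell, and L.~Zheng, ``Fundamental limits of communication with low probability of detection,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, 2016.
\bibitem{Bloch} M.~R. Bloch, ``Covert communication over noisy channels: A resolvability perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, 2016.
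\bibitem{BSW} A.~Bounhar, M.~Sarkiss, and M.~Wigger, ``Whispering secrets in a crowd: Leveraging non-covert users for covert communications,'' arXiv:2408.12962, 2024.
\bibitem{TB} M.~Tahmasbi and M.~R. Bloch, ``First- and second-order asymptotics in covert communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~4, 2019.
\bibitem{ZZL} Q.~Zhang, L.~Zhou, and X.~Li, ``Exact second-order asymptotics for covert communication over DMCs with variational distance constraints,'' arXiv:2609.24675, 2026.
\bibitem{PV} Y.~Polyanskiy and S.~Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.
\bibitem{LHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129, 2018.
\bibitem{Cuff} P.~Cuff, ``Distributed channel synthesis,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.
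\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.
\end{thebibliography}

\end{document}
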